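\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\id}{\mathrm{id}}

\title[Griffith's energy from nonlinear peridynamics]{Griffith's energy as the limit of geometrically nonlinear bond-based peridynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the frame-indifferent bond-based peridynamic energy of a brittle solid as the horizon and the typical strain vanish together. In every dimension, we prove that it $\Gamma$-converges to the Griffith energy of linear elastic fracture, provided only that the critical stretch of the bonds tends to zero. Deformations of bounded energy are compact up to piecewise isometries, and minima of Dirichlet problems converge. No orientation constraint, second gradient term or a priori bound is imposed. The proof rests on a rigidity estimate for partially broken systems of bonds, which shows that the energy is almost monotone in the horizon. The joint limit is thereby reduced to linearization at a fixed horizon. When the critical stretch is large, the result fails because of folding.
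\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let a brittle body fill a bounded Lipschitz domain $\Omega\subset\R^d$, $d\ge2$, and let $v:\Omega\to\R^d$ be a deformation. In Silling's bond-based peridynamics \cite{Silling}, energy is stored in bonds between nearby points. The bond from $x$ to $y$ responds only to the strain
\[
s[v](y,x)=\frac{|v(y)-v(x)|}{|y-x|}-1 .
\]
A crack is then a place where many bonds are strained beyond a threshold. With the scaling of \cite{Lipton1,Lipton2}, the energy of an open set $A\subset\Omega$ is
\begin{equation}\label{eq:E}
E_{\eps,\delta}(v;A)=\int_A\int_A\frac{\rho_\delta(y-x)}{|y-x|}\,
\Psi\Big(\frac{|y-x|^{1/2}\,s[v](y,x)}{\eps}\Big)\,dy\,dx,
\qquad \rho_\delta=\delta^{-d}\rho(\cdot/\delta).
\end{equation}
The potential $\Psi(t)$ behaves like $\alpha t^2$ for small $t$ and levels off at a value $\beta$. The parameter $\delta$ is the horizon, and $\eps$ is the strain at which elastic and fracture energies are comparable. A typical bond fails at a strain of order
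\[
\tau=\eps/\sqrt\delta .
\]
This is the \emph{critical stretch} of the engineering literature \cite{SillingAskari}.

The model is meant to reproduce Griffith's theory, and a formal computation supports this. Put $v=\id+\eps u$ with $u$ piecewise smooth, and write $\hat\xi=\xi/|\xi|$. A bond $y-x=\delta\xi$ that avoids the jump set $J_u$ has strain close to $\eps\,\hat\xi\cdot e(u)\hat\xi$, where $e(u)$ is the symmetric gradient. A bond that crosses $J_u$ is broken. Adding the two contributions gives
\begin{equation}\label{eq:G}
\cG(u)=\alpha\int_\Omega Q(e(u))\,dx+\beta\gamma\,\cH^{d-1}(J_u),
\end{equation}
where
\[
Q(S)=\int\rho(\xi)(\hat\xi\cdot S\hat\xi)^2\,d\xi=\frac{\|\rho\|_{L^1}}{d(d+2)}\big(2|S|^2+(\operatorname{tr}S)^2\big),
\qquad \gamma=\int\rho(\xi)\,|\hat\xi\cdot e_1|\,d\xi .
\]

This computation has been justified for the model in which $s[v]$ is replaced from the outset by its linearization \cite{Lipton1,Lipton2,ADKT}. That replacement gives up frame indifference, and it is not harmless. Mengesha and Scott \cite{MS} showed that linearization is legitimate at a fixed horizon. They also showed that a vanishing horizon at finite strain destroys all resistance to compression, since a sawtooth map shortens the body while straining only the bonds that cross its folds. Fracture adds further mechanisms, because fragments can rotate and slender pieces can buckle. Thus a chain of unbroken bonds may become shorter at no cost to itself. To our knowledge, it has remained open in every dimension $d\geq2$ whether \eqref{eq:E} converges to \eqref{eq:G}.

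We prove that it does whenever $\delta\to0$ and $\tau\to0$, with no relation between the two rates. We use two ideas from \cite{MS}. At a fixed horizon, a Taylor expansion of each bond and Fatou's lemma give the linearized lower bound. Moreover, a map that preserves almost all distances is an isometry. We extend the second fact, quantitatively, to maps that nearly preserve an arbitrary measurable set of distances. It follows that two consecutive unbroken bonds on a line are almost always nearly collinear after deformation. Consequently, doubling the horizon increases the energy by a factor of at most $1+C\tau^\kappa$. The critical stretch decreases geometrically under doubling, so these factors have a product close to one. We may therefore enlarge the horizon to a fixed size, and linearize there.

The paper is organized as follows. Section \ref{sec:main} lists the assumptions and results. Section \ref{sec:horizon} compares energies with different horizons. Compactness and $\Gamma$-convergence are proved in Section \ref{sec:limit}. Section \ref{sec:further} treats boundary value problems and large critical stretch. The rigidity estimate is proved in the appendix.

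\section{Statement of main results}\label{sec:main}

We first fix notation. An \emph{isometry} is a map $x\mapsto Rx+c$ with $R\in O(d)$, and $\|\cdot\|$ is any norm on affine maps or on quadratic polynomials. For an open set $A$ we put $A^t=\{x:\operatorname{dist}(x,\R^d\setminus A)>t\}$. An \emph{annulus} is a set $\{r<|\xi|<r'\}$ with $0<r<r'\le1$. The space $GSBD^2(\Omega)$ consists of the generalized special functions of bounded deformation \cite{DalMaso} with $e(u)\in L^2$ and $\cH^{d-1}(J_u)<\infty$. A countable partition $\cP=(P_i)$ of $\Omega$ is a Caccioppoli partition if the perimeters of the $P_i$ in $\Omega$ are summable. We then write $\partial^*\cP=\Omega\cap\bigcup_i\partial^*P_i$.

Our assumptions are the following.
\begin{enumerate}
\item[i)] The kernel $\rho\ge0$ is bounded, radial and nonincreasing in $|\xi|$. It vanishes for $|\xi|>1$ and has positive integral.
\item[ii)] The potential $\Psi$ is continuous, $0<\Psi(t)\le\beta$ for $t\neq0$, and
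\[
\lim_{t\to0}\Psi(t)/t^2=\alpha\in(0,\infty),\qquad \lim_{|t|\to\infty}\Psi(t)=\beta<\infty .
\]
\item[iii)] The parameters satisfy $\delta_n\to0$ and $\tau_n=\eps_n/\sqrt{\delta_n}\to0$.
\end{enumerate}
Examples are $\Psi(t)=\min\{\alpha t^2,\beta\}$ and the cohesive potentials of \cite{Lipton2}. We write $E_n=E_{\eps_n,\delta_n}$ and $E_n(v)=E_n(v;\Omega)$.

Each fragment of a broken body can move on its own, and the notion of convergence must allow for this. Let $u$ be measurable and let $\cP=(P_i)$ be a countable measurable partition of $\Omega$. We write $v_n\to(u,\cP)$ if there are isometries $T_n^i$ such that
\begin{equation}\label{eq:conv}
\frac{\|T_n^i-T_n^j\|}{\eps_n}\to\infty\quad(i\ne j),\qquad
u_n:=\sum_i\frac{(T_n^i)^{-1}\circ v_n-\id}{\eps_n}\,1_{P_i}\to u\quad\text{in measure}.
\end{equation}

\begin{theorem}\label{thm:compact}
Assume i)--iii). If the maps $v_n$ are measurable and $\sup_nE_n(v_n)<\infty$, then $v_n\to(u,\cP)$ along a subsequence, for some $u$ and $\cP$.
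\end{theorem}

\begin{theorem}\label{thm:gamma}
Assume i)--iii).
\begin{enumerate}
\item[(a)] If $v_n\to(u,\cP)$ and $\liminf_nE_n(v_n)<\infty$, then $u\in GSBD^2(\Omega)$, $\cP$ is a Caccioppoli partition, and
\[
\liminf_{n\to\infty}E_n(v_n)\ge\alpha\int_\Omega Q(e(u))\,dx+\beta\gamma\,\cH^{d-1}(J_u\cup\partial^*\cP).
\]
\item[(b)] For each $u\in GSBD^2(\Omega)$ there are $u_n\to u$ in measure with $E_n(\id+\eps_nu_n)\to\cG(u)$.
\end{enumerate}
In particular, $u\mapsto E_n(\id+\eps_nu)$ $\Gamma$-converges, with respect to convergence in measure, to $\cG$ extended by $+\infty$ outside $GSBD^2(\Omega)$.
\end{theorem}

As usual in peridynamics, boundary values are prescribed on a collar.

\begin{corollary}\label{cor:bvp}
Assume i)--iii). Let $\Omega_0\Subset\Omega$ be open and convex, and let $g:\R^d\to\R^d$ be Lipschitz. Then
\[
\inf\{E_n(v):v=\id+\eps_ng\text{ on }\Omega\setminus\Omega_0\}\longrightarrow
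\min\{\cG(u):u\in GSBD^2(\Omega),\ u=g\text{ on }\Omega\setminus\Omega_0\}.
\]
If $v_n$ attains the infimum up to $o(1)$, then along a subsequence $v_n\to(u,\cP)$ with $u$ a minimizer.
\end{corollary}

The hypothesis $\tau_n\to0$ cannot be weakened to boundedness.

\begin{proposition}\label{prop:fold}
Assume i) and ii), and let $\eps_n,\delta_n\to0$. There is $\tau^*=\tau^*(\Omega,\rho,\Psi)$ such that Theorem \ref{thm:gamma}(a) fails if $\liminf_n\tau_n>\tau^*$. If $\tau_n\to\infty$, there are $u_n$ converging uniformly to the compression $-x_1e_1$ with $E_n(\id+\eps_nu_n)\to0$.
\end{proposition}

We add some remarks on earlier work. First, the closest peridynamic results are those of Lipton \cite{Lipton1,Lipton2} and of Almi, Davoli, Kubin and Tasso \cite{ADKT}, which concern the linearized strain. They descend from Gobbino's approximation of the Mumford--Shah functional \cite{Gobbino}; see \cite{BDSTV} for general convolution-type energies. Monotonicity under enlargement of the step is Gobbino's idea. For linear differences it follows from subadditivity, whereas for $s[v]$ it needs the rigidity estimate proved here. Nonlocal geometric rigidity estimates were recently obtained by Scott \cite{Scott}, with an application to linearization for a fixed kernel, and by Harutyunyan and Mikayelyan \cite{HM}. They involve the strain of all bonds. Our estimate has no information on the broken ones, so it must allow for several fragments.

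Second, Griffith energies have been derived from other frame-indifferent models. These include one-dimensional chains \cite{BLO}, a planar triangular lattice \cite{FS}, planar continuum energies \cite{Friedrich1}, and continuum energies with a second gradient term in any dimension \cite{Friedrich2}. Convergence modulo piecewise rigid motions, and the grouping of these motions into classes, come from \cite{Friedrich1,CC2}.

Finally, Theorems \ref{thm:compact} and \ref{thm:gamma}(a) use only lower bounds on $\Psi$. They therefore also hold for larger potentials, such as those that never fail in compression. We do not identify the limit for such potentials, or when $\tau_n$ tends to a positive constant.

\section{Comparison of horizons}\label{sec:horizon}

Fix $a,b,\eps>0$ and a measurable map $v$. For the bond from $x$ to $x+h$, set
\[
\sigma(x,h)=|v(x+h)-v(x)|-|h|,\qquad
\varphi(x,h)=\frac1{|h|}\min\Big\{\frac{a\,\sigma(x,h)^2}{\eps^2|h|},\,b\Big\}.
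\]
The bond is \emph{intact} if $a\sigma^2\le b\eps^2|h|$, and \emph{broken} otherwise. For an annulus $D$, an open set $A$ and a horizon $\ell$, define
\[
F_\ell(v;D,A)=\int_D\int_{A\cap(A-\ell\xi)}\varphi(x,\ell\xi)\,dx\,d\xi .
\]

\begin{theorem}\label{thm:mono}
Let $D'\Subset D$ be annuli. There are $\tau_0,\kappa,C>0$, depending only on $d,a,b,D,D'$, such that if $\tau=\eps/\sqrt\delta\le\tau_0$, then for all $v$, $A$ and integers $k\ge0$,
\[
F_{2^k\delta}\big(v;D',A^{3\cdot2^k\delta}\big)\le(1+C\tau^\kappa)\,F_\delta(v;D,A).
\]
\end{theorem}

The main tool is the following estimate, proved in the appendix.

\begin{proposition}\label{prop:rigid}
There is $m=m(d)$ with the following property. Let $0<\theta\le1/2$, and let $X,Y\subset B(0,2)$ have measure at least $\theta$. Let $G\subset X\times Y$ be a measurable set on which
\[
\omega(x,y):=\big||v(y)-v(x)|-|y-x|\big|\le1 .
\]
Put $M_0=|(X\times Y)\setminus G|$ and $M_2=\iint_G\omega^2$.
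\begin{enumerate}
\item[(a)] If $M_0\le\theta^m$, there are an isometry $T$ and a set $X_1\subset X$ such that $|X\setminus X_1|\le2M_0/\theta$ and $\int_{X_1}|v-T|^2\le\theta^{-m}M_2$.
\item[(b)] For any value of $M_0$, there are $G'\subset G$ and a measurable $R:X\to O(d)$ such that
\[
|G\setminus G'|\le\theta M_0,\qquad
\iint_{G'}|v(y)-v(x)-R(x)(y-x)|^2\,dy\,dx\le\theta^{-m}M_2 .
\]
\end{enumerate}
\end{proposition}

In (b) the discarded bonds are an arbitrarily small fraction of those already broken. This is what preserves the exact surface energy.

\begin{lemma}\label{lem:double}
Let $r_0>0$. There are $\eta_0,C,m'>0$, depending only on $d,a,b,r_0$, with the following property. If the inner radius and the width of $D$ are at least $r_0$, and if $0<\eta\le\eta_0$ and $\eps/\sqrt\ell\le\eta_0$, then
\[
F_{2\ell}(v;D^\eta,A^{3\ell})\le\Big(1+C\eta+C\eta^{-m'}\frac{\eps}{\sqrt\ell}\Big)F_\ell(v;D,A).
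\]
\end{lemma}

\begin{proof}
Write $F=F_\ell(v;D,A)$. We label a long bond by its midpoint $x\in A^{2\ell}$ and by $h=\ell\xi$, $\xi\in D^\eta$, so that it joins $x-h$ to $x+h$. Let $\sigma_\pm=\sigma(x,\pm h)$ and $\varphi_\pm=\varphi(x,\pm h)$ belong to its two halves. The integral of $(\varphi_++\varphi_-)/2$ over all such $(x,\xi)$ is at most $F$.

Tile $\R^d$ by cubes $X$ of diameter $\eta\ell$ and center $x_X$, and keep those that meet $A^{2\ell}$. Put $Y_X=x_X+\ell D^{\eta/2}$. Then $X\cup Y_X\subset A$ and $Y_X-X\subset\ell D$. Moreover $x\pm h\in Y_X$ for $x\in X$ and $h\in\ell D^\eta$. Let $G_X\subset X\times Y_X$ be the set of intact bonds. By the definition of $F$,
\begin{equation}\label{eq:count}
\sum_X|(X\times Y_X)\setminus G_X|\le C\ell^{d+1}F,\qquad
\sum_X\iint_{G_X}\sigma^2\le C\eps^2\ell^{d+2}F .
\end{equation}
For small $\eta_0$, the elongation of a bond in $G_X$ is at most half its length in absolute value. After a translation and a dilation by $1/\ell$, Proposition \ref{prop:rigid}(b) applies with $\theta=(\eta/\sqrt d)^d\le\eta$. Its two inequalities are invariant under dilation. We obtain sets $G_X'$ and matrices $R(x)$, and we distinguish three cases.

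If one half is broken, then $\varphi(x-h,2h)\le b/(2|h|)\le(\varphi_++\varphi_-)/2$.

If one half lies in $G_X\setminus G_X'$, we use $\varphi(x-h,2h)\le C/\ell$. By \eqref{eq:count}, these $(x,\xi)$ have measure at most $C\eta\ell F$. They contribute at most $C\eta F$.

Suppose that both halves lie in $G_X'$. Put $\Delta_\pm=\pm(v(x\pm h)-v(x))$ and $z_\pm=\Delta_\pm-R(x)h$. Then
\[
\sigma(x-h,2h)=\sigma_++\sigma_--K,\qquad K=|\Delta_+|+|\Delta_-|-|\Delta_++\Delta_-|\ge0 .
\]
Let $\nu=R(x)\hat h$. Since $|\hat\Delta_\pm-\nu|\le2|z_\pm|/|h|$ and $|\Delta_\pm|\le2|h|$, we have
\[
K\le\sum_\pm\big(|\Delta_\pm|-\Delta_\pm\cdot\nu\big)=\frac12\sum_\pm|\Delta_\pm|\,|\hat\Delta_\pm-\nu|^2\le\frac C\ell\big(|z_+|^2+|z_-|^2\big).
\]
By Proposition \ref{prop:rigid}(b) and \eqref{eq:count}, the integral of $K$ over these $(x,\xi)$ is at most $C\theta^{-m}\eps^2\ell F$. Next,
\[
\sigma(x-h,2h)^2\le2(1+\eta)(\sigma_+^2+\sigma_-^2)+2K^2/\eta .
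\]
Together with $\min\{p+q,b\}\le p+\sqrt{qb}$, this gives
\[
\varphi(x-h,2h)\le(1+\eta)\frac{\varphi_++\varphi_-}2+\frac{CK}{\eta^{1/2}\eps\,\ell^{3/2}} .
\]
The last term integrates to at most $C\theta^{-m}\eta^{-1/2}\eps\ell^{-1/2}F$. Adding the three cases proves the lemma with $m'=dm+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mono}]
Let $\kappa=1/(m'+1)$. Apply Lemma \ref{lem:double} successively with $\ell=2^j\delta$ and $\eta_j=(2^{-j/2}\tau)^\kappa$, for $0\le j<k$. Step $j$ costs a factor $1+C\eta_j$, and $\sum_j\eta_j\le C\tau^\kappa$. For small $\tau_0$ all the shrunken annuli contain $D'$, so one value of $r_0$ serves in every step. The boundary layers removed from $A$ have total width less than $3\cdot2^k\delta$.
\end{proof}

\section{The brittle fracture limit}\label{sec:limit}

Call $(a,b)$ \emph{admissible} if $a,b>0$ and $\min\{at^2,b\}\le\Psi(t)$ for all $t$. By ii), every $a\in(0,\alpha)$ belongs to an admissible pair, and so does every $b\in(0,\beta)$. For an admissible pair, and disjoint annuli $D_i$ with $\rho\ge c_i\geq0$ on $D_i$,
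\begin{equation}\label{eq:below}
\sum_ic_i\,F_{\delta_n}(v_n;D_i,A)\le E_n(v_n;A).
\end{equation}
Here and below, $F$ is formed with $\eps=\eps_n$.

Choose integers $k_n$ with $2^{k_n}\delta_n\in(1/2,1]$. Passing to a subsequence, we have for each $j\ge0$
\[
\ell_{n,j}:=2^{k_n-j}\delta_n\longrightarrow\ell_j=2^{-j}\ell_0,\qquad \ell_0\in[1/2,1].
\]
By Theorem \ref{thm:mono}, for fixed $j$ and $D'\Subset D$,
\begin{equation}\label{eq:coarse}
F_{\ell_{n,j}}(v_n;D',A^{4\ell_j})\le(1+o(1))\,F_{\delta_n}(v_n;D,A)\qquad\text{as }n\to\infty .
\end{equation}

We will also use the Remez inequality \cite{BG}. If $p\ne0$ is a polynomial of degree at most two and $B$ is a fixed ball in a Euclidean space, then
\begin{equation}\label{eq:remez}
|\{x\in B:|p(x)|\le t\|p\|\}|\le Ct^{1/2}\qquad(t>0).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:compact}]
\underline{Step 1} (Piecewise isometric approximation). Fix an admissible pair and annuli $D''\Subset D'\Subset D$ with $\inf_D\rho>0$. Fix $\eta>0$ so small that $D''\subset(D')^\eta$. For each $j$, tile $\R^d$ by cubes $X$ of diameter $\eta\ell_j$, and put $Y_X=x_X+\ell_jD''$.

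Consider the cubes that meet $\Omega^{6\ell_j}$. For large $n$ we have $Y_X-X\subset\ell_{n,j}D'$. By \eqref{eq:below} and \eqref{eq:coarse}, the bounds \eqref{eq:count} then hold with $\ell=\ell_j$ and with $F$ replaced by a constant independent of $j$. After dilation by $1/\ell_j$ they read
\[
\sum_X\ell_j^dM_0^X\le C\ell_j,\qquad \sum_X\ell_j^dM_2^X\le C\eps_n^2 .
\]
Apply Proposition \ref{prop:rigid}(a) with a fixed $\theta$. The cubes with $M_0^X>\theta^m$ have total volume at most $C\ell_j$. On the others we obtain isometries $T_n^X$ and subsets $X_1$ with
\[
\sum_X|X\setminus X_1|\le C\ell_j,\qquad \sum_X\int_{X_1}|v_n-T_n^X|^2\le C\eps_n^2\ell_j^2 .
\]
On all remaining cubes that meet $\Omega$, put $T_n^X=\id$. Let $V_n^j=T_n^X$ on $X$. Since $|\Omega\setminus\Omega^{6\ell_j}|\le C\ell_j$, Chebyshev's inequality gives
\begin{equation}\label{eq:approx}
\big|\{x\in\Omega:|v_n-V_n^j|>\eps_n\ell_j^{1/2}\}\big|\le C\ell_j\qquad\text{for all large }n .
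\end{equation}

\underline{Step 2} (The partition). There are countably many cubes in all generations together. Along a diagonal subsequence, for any two of them, the affine maps $\eps_n^{-1}((T_n^{X'})^{-1}\circ T_n^X-\id)$ either converge or tend to infinity in norm. The first alternative means that $\|T_n^X-T_n^{X'}\|=O(\eps_n)$, so it defines an equivalence relation. Let $c_j(x)$ be the class of the cube of generation $j$ containing $x$.

On $\{c_j\ne c_{j+1}\}$ we have $|V_n^j-V_n^{j+1}|/\eps_n\to\infty$ in measure, by \eqref{eq:remez}. Hence \eqref{eq:approx} implies $|\{c_j\ne c_{j+1}\}|\le C\ell_j$. So $c_j(x)$ is eventually equal to some $c(x)$ for almost every $x$, and $|\{c_j\ne c\}|\le C\ell_j$. Let $P_i=\{c=i\}$, and let $(T_n^i)_n$ be a representative of the class $i$.

Define $u_n$ by \eqref{eq:conv}. The functions $u_n^j=\eps_n^{-1}((T_n^{c_j})^{-1}\circ V_n^j-\id)$ converge pointwise as $n\to\infty$. On $\{c_j=c\}$ we have $|u_n-u_n^j|=|v_n-V_n^j|/\eps_n$. Since $j$ is arbitrary, \eqref{eq:approx} shows that $(u_n)$ is Cauchy in measure.
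\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gamma}]
Part (a) is Lemma \ref{lem:liminf} below. Part (b) follows from (a) and Lemma \ref{lem:limsup} by a diagonal argument, once we recall the density theorem of Chambolle and Crismale \cite[Theorem 1.1]{CC1}. For $u\in GSBD^2(\Omega)$ it provides $w_k\in SBV(\Omega;\R^d)\cap L^\infty$ with $\nabla w_k\in L^\infty$ and
\begin{equation}\label{eq:density}
w_k\to u\ \text{in measure},\qquad e(w_k)\to e(u)\ \text{in }L^2,\qquad \cH^{d-1}(J_{w_k}\triangle J_u)\to0 .\qedhere
\end{equation}
\end{proof}

For the lower bound we need the linearized bond energy
\[
\lambda_w(x,h)=\frac1{|h|}\min\Big\{\frac{a\,\big(\hat h\cdot(w(x+h)-w(x))\big)^2}{|h|},\,b\Big\}
\]
and the slices $w^\zeta_y(t)=\zeta\cdot w(y+t\zeta)$, defined on $A^\zeta_y=\{t:y+t\zeta\in A\}$ for $|\zeta|=1$ and $y\in\zeta^\perp$. The next lemma is standard, see \cite{Gobbino}. We recall the argument.

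\begin{lemma}\label{lem:slice}
Let $w$ be measurable, $A\Subset\Omega$ open, $|\zeta|=1$ and $h_j\downarrow0$. If the right-hand side below is finite, then almost every slice belongs to $SBV_{\rm loc}(A_y^\zeta)$, and
\[
\int_{\zeta^\perp}\Big(a\int_{A_y^\zeta}|(w_y^\zeta)'|^2\,dt+b\,\#\big(J_{w_y^\zeta}\cap A_y^\zeta\big)\Big)dy\le\liminf_{j\to\infty}\int_A\lambda_w(x,h_j\zeta)\,dx .
\]
\end{lemma}

\begin{proof}
By Fubini's theorem and Fatou's lemma, it suffices to treat one slice $f$ on a compact subinterval. The one-dimensional energy is the mean, over $t\in(0,h_j)$, of the sum of $\min\{a|\Delta f|^2/h_j,b\}$ over the cells of the grid $t+h_j\mathbb Z$, where $\Delta f$ is the increment across a cell. Interpolate $f$ affinely on cells where the first term is the smaller one, and by its left value on the other cells. The resulting function $f_{j,t}$ has energy $a\int|f_{j,t}'|^2+b\,\#J_{f_{j,t}}$ at most this sum. Translations are continuous in measure, so we can choose $t=t_j$ such that $f_{j,t_j}\to f$ in measure and the sum exceeds its mean by at most $o(1)$. Now use the closure and lower semicontinuity of the one-dimensional Mumford--Shah energy.
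\end{proof}

\begin{lemma}\label{lem:liminf}
The conclusions of Theorem \ref{thm:gamma}(a) hold.
\end{lemma}

\begin{proof}
Pass to a subsequence along which $E_n(v_n)$ converges to its lower limit, $u_n\to u$ almost everywhere, and \eqref{eq:coarse} holds. Fix an admissible pair $(a,b)$.

\underline{Step 1} (Linearization at a fixed horizon). This step follows \cite[Section 3]{MS}. If $x$ and $y=x+h$ lie in the same $P_i$, then for almost every such pair
\[
\frac{\sigma(x,h)}{\eps_n}=\frac{|h+\eps_n(u_n(y)-u_n(x))|-|h|}{\eps_n}\longrightarrow\hat h\cdot(u(y)-u(x)).
\]
Now let $x\in P_i$ and $y\in P_k$ with $i\ne k$, and write $(T_n^i)^{-1}\circ T_n^k(y)=R_ny+c_n$. For almost every such pair,
\[
\sigma(x,h)=|R_ny+c_n-x|-|y-x|+O(\eps_n).
\]
We claim that $|\sigma|/\eps_n\to\infty$ in measure on $P_i\times P_k$. This is clear along subsequences with $|c_n|\to\infty$. If $c_n$ is bounded, consider the polynomial
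\[
|R_ny+c_n-x|^2-|y-x|^2=-2x\cdot((R_n-I)y+c_n)+2c_n\cdot R_ny+|c_n|^2 .
\]
Its norm is at least a constant times $|R_n-I|+|c_n|$, which is much larger than $\eps_n$ by \eqref{eq:conv}. The claim follows from \eqref{eq:remez}.

Put $\lambda^*(x,h)=\lambda_u(x,h)$ if $x$ and $x+h$ lie in the same $P_i$, and $\lambda^*(x,h)=b/|h|$ otherwise. Write the left-hand side of \eqref{eq:coarse} as an integral over pairs $(x,y)$ and apply Fatou's lemma. For every open $A\subset\Omega$, every $j$ and all annuli $D'\Subset D$,
\begin{equation}\label{eq:lin}
\int_{D'}\int_{A^{5\ell_j}}\lambda^*(x,\ell_j\xi)\,dx\,d\xi\le\liminf_{n\to\infty}F_{\delta_n}(v_n;D,A).
\end{equation}
By \eqref{eq:below}, the right-hand side is finite if $\inf_D\rho>0$.

\underline{Step 2} (Structure of the limit). We have
\[
\frac b{2|h|}\sum_i|1_{P_i}(x+h)-1_{P_i}(x)|\le\lambda^*(x,h).
\]
Letting $j\to\infty$ in \eqref{eq:lin} gives $\int_{D'}\sum_i|\hat\xi\cdot D1_{P_i}|(\Omega)\,d\xi<\infty$. Hence $\cP$ is a Caccioppoli partition.

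Let $w=u+\sum_it_i1_{P_i}$ with arbitrary $t_i\in\R^d$, so that $\lambda_w\le\lambda^*$. We show that $w\in GSBD(\Omega)$. This requires a bound in every direction, whereas \eqref{eq:lin} controls only an average. Take points $p_0,\dots,p_{d+1}$ such that any $d+1$ of them are affinely independent. They satisfy a relation $\sum q_i=0$, $\sum q_ip_i=0$ with all $q_i\neq0$. Expanding the product shows that
\begin{equation}\label{eq:stress}
\sum_{i<k}q_iq_k\,(w_i-w_k)\cdot(p_i-p_k)=0\qquad\text{for all }w_0,\dots,w_{d+1}\in\R^d .
\end{equation}
Since $\rho$ is bounded below near the origin, we can choose such points with $p_0=0$ and all differences in an annulus $D'\Subset D$, where $\inf_D\rho>0$. These properties persist, with uniform constants, when $p_2,\dots,p_{d+1}$ vary in small balls. By rotating the configuration we can make $p_1$ point in any direction $\zeta$.

Apply \eqref{eq:stress} with $w_i=w(x+\ell_jp_i)$. It bounds $\lambda_w(x,\ell_jp_1)$ by a constant times the sum of $\lambda_w$ over the other bonds of the configuration. Integrate over $x\in A\Subset\Omega$ and average over $p_2,\dots,p_{d+1}$. For large $j$ we get
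\[
\int_A\lambda_w(x,\ell_jp_1)\,dx\le C\mu_j\big(A+B(0,\ell_j)\big),\qquad
\mu_j=1_{\Omega^{5\ell_j}}\Big(\int_{D'}\lambda^*(x,\ell_j\xi)\,d\xi\Big)dx,
\]
with $C$ independent of $\zeta$. By \eqref{eq:lin}, a subsequence of the measures $\mu_j$ has a finite weak$^*$ limit $\mu$. Thus the left-hand side in Lemma \ref{lem:slice} is at most $C\mu(\overline A)$, for every $\zeta$ and every open $A\Subset\Omega$. By regularity of measures, the defining condition of $GSBD(\Omega)$ in \cite[Definitions 4.1 and 4.2]{DalMaso} holds with the measure $C(\mu+dx)$.

In particular $u\in GSBD(\Omega)$, so $u$ has one-sided traces $\cH^{d-1}$-almost everywhere on $\partial^*\cP$ \cite[Theorem 5.2]{DalMaso}. The jump of $w$ on $\partial^*P_i\cap\partial^*P_k$ vanishes on a set of positive $\cH^{d-1}$ measure for at most countably many values of $t_i-t_k$. We choose the $t_i$ inductively to avoid these values. Then $e(w)=e(u)$, and $J_w$ coincides with $S:=J_u\cup\partial^*\cP$ up to an $\cH^{d-1}$-null set.

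\underline{Step 3} (The constants). By \cite[Theorems 8.1 and 9.1]{DalMaso}, we have $(w_y^\zeta)'=\zeta\cdot e(u)\zeta$. Also, for almost every $\zeta$, the jumps of almost every slice are the points where the line meets $S$. Let $\nu$ be the normal to $S$. Let $j\to\infty$ in \eqref{eq:lin}, using Fatou's lemma in $\xi$, Lemma \ref{lem:slice} and the area formula. Then exhaust $A$ and $D$ from inside. This gives
\[
\int_D\Big(a\int_A(\hat\xi\cdot e(u)\hat\xi)^2\,dx+b\int_{S\cap A}|\hat\xi\cdot\nu|\,d\cH^{d-1}\Big)d\xi\le\liminf_{n\to\infty}F_{\delta_n}(v_n;D,A).
\]
Approximating $\rho$ from below by radial step functions and using \eqref{eq:below}, we find
\begin{equation}\label{eq:local}
a\int_AQ(e(u))\,dx+b\gamma\,\cH^{d-1}(S\cap A)\le\liminf_{n\to\infty}E_n(v_n;A).
\end{equation}
Hence $u\in GSBD^2(\Omega)$. Finally, take a compact set carrying almost all of the measure of $S$, and an open neighborhood $A$ of it with $|\overline A|$ small. Apply \eqref{eq:local} on $A$ with $b$ close to $\beta$, and on $\Omega\setminus\overline A$ with another admissible pair having $a$ close to $\alpha$. Since $E_n(v_n)\ge E_n(v_n;A)+E_n(v_n;\Omega\setminus\overline A)$, the lower bound follows.
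\end{proof}

\begin{lemma}\label{lem:limsup}
If $u\in SBV(\Omega;\R^d)$, $\nabla u\in L^2$ and $\cH^{d-1}(J_u)<\infty$, then $\limsup_nE_n(\id+\eps_nu)\le\cG(u)$.
\end{lemma}

\begin{proof}
Fix $\xi\neq0$ and put $h=\delta_n\xi$. We estimate the integral in $x$ of $|h|^{-1}\Psi(|h|^{1/2}s/\eps_n)$ over three classes of bonds. The resulting bounds are dominated uniformly in $\xi$, so they can be integrated against $\rho$.

Almost every line parallel to $\xi$ meets $\Omega$ in finitely many intervals with disjoint closures, and their number is integrable. By dominated convergence, the $x$ for which $x$ and $x+h$ lie in different intervals have measure $o(|h|)$. They contribute $o(1)$.

The $x$ for which $[x,x+h]$ meets $J_u$ have measure at most $\int_{J_u}|h\cdot\nu|\,d\cH^{d-1}$. They contribute at most $\beta\int_{J_u}|\hat\xi\cdot\nu|\,d\cH^{d-1}$.

For almost every remaining $x$ we have $u(x+h)-u(x)=L_n(x)h$, where $L_n(x)=\int_0^1\nabla u(x+th)\,dt$. With $\nabla u$ extended by zero, $L_n\to\nabla u$ in $L^2$. We have
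\[
|s|\le\eps_n|L_n|,\qquad s/\eps_n=\hat\xi\cdot L_n\hat\xi+O(\eps_n|L_n|^2),\qquad \Psi(t)\le Ct^2 .
\]
So the integrand is bounded by $C|L_n|^2$ and converges in measure to $\alpha(\hat\xi\cdot e(u)\hat\xi)^2$. Its integral therefore converges.
\end{proof}

\section{Boundary value problems and large critical stretch}\label{sec:further}

\subsection{Convergence of minima}
\begin{proof}[Proof of Corollary \ref{cor:bvp}]
The infima are bounded, by Lemma \ref{lem:limsup} applied to $g$. Let $v_n$ be almost minimizers. By Theorem \ref{thm:compact}, $v_n\to(u,\cP)$ along a subsequence. If $P_i$ meets $\Omega\setminus\Omega_0$ in positive measure, then $(T_n^i-\id)/\eps_n$ is bounded in measure there. It is then bounded in norm, by \eqref{eq:remez}. So there is only one such $P_i$, and along a further subsequence we may replace $T_n^i$ by the identity. Then $u=g$ on $\Omega\setminus\Omega_0$, and $\cG(u)\le\liminf E_n(v_n)$ by Theorem \ref{thm:gamma}(a).

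It remains to show that the upper limit of the infima is at most $\cG(g+z)$ for every $z\in GSBD^2(\Omega)$ vanishing outside $\Omega_0$. Assume $0\in\Omega_0$. Replacing $z$ by $rz(\cdot/r)$ with $r\uparrow1$, we may suppose that $z$ vanishes outside $r\overline\Omega_0$. Let $w_k$ approximate $z$ as in \eqref{eq:density}.

We use the Poincar\'e--Korn inequality of \cite[Theorem 1.1]{CCS} on the connected Lipschitz set $U=\Omega_0\setminus r\overline\Omega_0$. It provides sets $Z_k\subset U$ and infinitesimal rigid motions $a_k$ with
\[
\operatorname{Per}(Z_k)\le C\cH^{d-1}(J_{w_k}\cap U),\qquad \|w_k-a_k\|_{L^2(U\setminus Z_k)}\le C\|e(w_k)\|_{L^2(U)} .
\]
Both right-hand sides tend to zero. Since $w_k\to0$ in measure on $U$, also $a_k\to0$. Take $\chi\in C_c^\infty(\Omega_0)$ equal to one on $r\overline\Omega_0$, and put $z_k=\chi w_k1_{\Omega\setminus Z_k}$. Then $e(z_k)\to e(z)$ in $L^2$ and $\limsup_k\cH^{d-1}(J_{z_k})\le\cH^{d-1}(J_z)$. The function $g+z_k$ has the prescribed values, and Lemma \ref{lem:limsup} applies to it. Letting $k\to\infty$ completes the proof.
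\end{proof}

\subsection{Folding}
\begin{proof}[Proof of Proposition \ref{prop:fold}]
We use sawtooth maps, as in \cite[Section 1]{MS}. Let $v(x)=(f(x_1),x_2,\dots,x_d)$, where $f$ is continuous and $f'=\pm1$, with $N$ changes of sign on the projection of $\Omega$. A bond that crosses no fold has $s=0$, and every bond has $|s|\le1$. Since $\Psi(t)\le Ct^2$,
\[
E_n(v)\le CN\delta_n/\eps_n^2=CN\tau_n^{-2}.
\]
Fix a plane $\{x_1=c\}$ meeting $\Omega$. Let $f(t)=t$ for $t\leq c$, and let $f'=-1$ only on $(c,c+\eps_n/2)$. The rescaled displacements converge in measure to $u=-e_11_{\{x_1>c\}}$. The energies are at most $2C\tau_n^{-2}$, which stays below $\cG(u)>0$ when $\tau_n$ is large. This proves the first claim.

If $\tau_n\to\infty$, let $f(0)=0$ and let $f'$ have period $1/\tau_n$, with $f'=-1$ on one interval occupying a fraction $\eps_n/2$ of each period. The rescaled displacements converge uniformly to $-x_1e_1$. Since $N\le C\tau_n$, the energies tend to zero.
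\end{proof}

\appendix
\section{Maps that preserve a part of the distances}

We prove Proposition \ref{prop:rigid}. The case $M_0=M_2=0$ corresponds to the rigidity of distance-preserving maps in \cite[Theorem A.1]{MS}. The choice of common neighbors below is a continuous form of a familiar device of extremal graph theory \cite{FoxSudakov}.

We write $p\lesssim q$ if $p\le\theta^{-m}q$ for some $m$ depending only on $d$, and $O_\theta(q)$ for a quantity of size $\lesssim q$. Since $\theta\le1/2$, dimensional constants are absorbed. The notation is unchanged if $\theta$ is replaced by a fixed power of itself. Let $B=B(0,2)$. For $H\subset B\times B$, the sections are $H_x=\{y:(x,y)\in H\}$ and $H^y=\{x:(x,y)\in H\}$. By \eqref{eq:remez}, every polynomial $p$ of degree at most two satisfies
\begin{equation}\label{eq:remez2}
\|p\|\lesssim\int_Z|p|\qquad\text{if }Z\subset B\text{ and }|Z|\gtrsim1 .
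\end{equation}

\begin{lemma}\label{lem:attach}
Let $T$ be an isometry, $y\in B$, and $Z\subset B$ with $|Z|\gtrsim1$. Then
\[
|v(y)-Ty|\lesssim\int_Z\big(\omega(x,y)+|v(x)-Tx|\big)\,dx .
\]
\end{lemma}

\begin{proof}
Let $y'=T^{-1}v(y)$ and call the integrand $f(x)$. Then $\big||x-y'|-|x-y|\big|\le f(x)$. If $|y-y'|\ge16$, this gives $f\ge|y-y'|/2$ on $Z$. Otherwise the affine function $|x-y'|^2-|x-y|^2$, whose gradient is $2(y-y')$, is bounded in absolute value by $24f$. Apply \eqref{eq:remez2}.
\end{proof}

\begin{lemma}\label{lem:extract}
Let $H\subset B\times B$ satisfy $|H|\ge\theta$, and suppose $\omega\le t\le1$ on $H$. There are an isometry $T$ and a set $H'\subset H$ with $|H'|\gtrsim1$ such that
\[
|v(x)-Tx|+|v(y)-Ty|\lesssim t\qquad\text{for all }(x,y)\in H'.
\]
\end{lemma}

\begin{proof}
The set $X'=\{x:|H_x|\ge\theta/(2|B|)\}$ has measure $\gtrsim1$. Call $(y_0,\dots,y_d)$ \emph{spread} if each $y_i$, $i\geq1$, is at distance at least $c\theta$ from the affine hull of its predecessors. If $c=c(d)$ is small and $x\in X'$, the spread tuples in $(H_x)^{d+1}$ have measure at least $(|H_x|/2)^{d+1}$. By Fubini's theorem there is a spread tuple for which $Z=X'\cap\bigcap_iH^{y_i}$ has measure $\gtrsim1$.

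We first find $T$ with $|v-T|\lesssim t$ on $Z$. Translate the variables so that $y_0=0$ and $v(y_0)=0$. Then $v$ is bounded by $10$ on $Z$ and at the $y_i$. We may assume that $t$ is smaller than a large fixed power of $\theta$, since otherwise $T=\id$ works. For $x\in Z$,
\[
|v(x)-v(y_i)|^2=|x-y_i|^2+O(t),\qquad i=0,\dots,d .
\]
Subtracting the equation for $i=0$ gives $v(x)\cdot v(y_i)=x\cdot y_i+c_i+O(t)$, with $c_i$ bounded and independent of $x$. As the tuple is spread, we can solve for $x$:
\[
x=Mv(x)+c'+O_\theta(t)\quad\text{on }Z,\qquad |M|+|c'|\lesssim1 .
\]
If $\mu$ is the least singular value of $M$, then $Z$ lies in a slab of width $C\mu+O_\theta(t)$. Hence $\mu\gtrsim1$, and $v(x)=Lx+c''+O_\theta(t)$ on $Z$, where $L=M^{-1}$ and $|L|+|c''|\lesssim1$.

The equation for $i=0$ now reads $|Lx+c''|^2-|x|^2=O_\theta(t)$ on $Z$. By \eqref{eq:remez2}, $|L^TL-I|+|L^Tc''|\lesssim t$. Thus $|c''|\lesssim t$, and the polar decomposition gives $R\in O(d)$ with $|L-R|\lesssim t$. We take $Tx=Rx$ and undo the translations.

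Since $Z\subset X'$, the set $H_1=H\cap(Z\times B)$ has measure $\gtrsim1$. Let $H'$ consist of the pairs $(x,y)\in H_1$ with $|H_1^y|\ge|H_1|/(2|B|)$. Then $|H'|\ge|H_1|/2$. Lemma \ref{lem:attach}, applied with the set $H_1^y$, gives $|v(y)-Ty|\lesssim t$ for these pairs.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rigid}]
\underline{Step 1} (Few missing bonds). Suppose $M_0\le\theta^{m_0}$, where $m_0=m_0(d)\geq3$ is fixed below. Then $|G|\ge\theta^2/2$, and $\omega^2\le4M_2/\theta^2$ on a subset of $G$ of measure at least $\theta^2/4$. Lemma \ref{lem:extract} gives an isometry $T$ and a set $Z\subset X$ with $|Z|\gtrsim1$ and $|v-T|\lesssim M_2^{1/2}$ on $Z$. The implicit exponents do not depend on $m_0$. With $t=\theta^2/8$, define
\[
Y_0=\{y:|G^y\cap Z|\ge|Z|/2\},\quad X_1=\{x:|G_x\cap Y_0|\ge t\},\quad Y_1=\{y:|G^y\cap X_1|\ge t\}.
\]
Three successive applications of Lemma \ref{lem:attach} and the Cauchy--Schwarz inequality give
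\[
\int_{Y_0}|v-T|^2+\int_{X_1}|v-T|^2+\int_{Y_1}|v-T|^2\lesssim M_2 .
\]
We have $|Y\setminus Y_0|\le2M_0/|Z|$. Fix $m_0$ so large that this quantity and $2M_0/\theta$ are at most $t$.

If $x\in X\setminus X_1$, then $|G_x|\le2t\le|Y|/2$. Hence $|X\setminus X_1|\le2M_0/\theta\le t$, and the pairs in $G$ with $x\notin X_1$ have measure at most $4tM_0/\theta=\theta M_0/2$. In the same way, $y\in Y\setminus Y_1$ implies $|G^y|\le2t\le|X|/2$, so the pairs in $G$ with $y\notin Y_1$ have measure at most $\theta M_0/2$. This proves (a). It also proves (b) in the present case, with $G'=G\cap(X_1\times Y_1)$ and $R(x)=\nabla T$.

\underline{Step 2} (Many missing bonds). Suppose $M_0>\theta^{m_0}$, and now put $t=\theta^{m_0+1}/3$. We discard three subsets of $G$, each of measure at most $t$.

First discard the pairs with $\omega^2>M_2/t$. Apply Lemma \ref{lem:extract} to the remaining set, set aside the resulting $H'$, and repeat as long as the remainder has measure at least $t$. Discard the final remainder. We obtain sets $H_1,\dots,H_N$ with $N\lesssim1$, isometries $T_i$ with linear parts $R_i$, and a number $r\lesssim M_2^{1/2}$, such that $|v-T_i|\le r$ at both endpoints of each pair in $H_i$.

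If $|R_i-R_k|>\Lambda r$, the set $\{x\in B:|T_ix-T_kx|\le2r\}$ lies in a slab of width $C/\Lambda$. Take $\Lambda=C'N^2/t\lesssim1$ with $C'$ large, and discard all pairs whose first point lies in one of these sets. They have measure at most $t$.

Let $G'$ be what is left, so that $|G\setminus G'|\le3t\le\theta M_0$. Put $R(x)=R_i$ for the first $i$ with $|v(x)-T_ix|\le r$, and $R(x)=I$ if there is none. If $(x,y)\in G'\cap H_k$, such an $i$ exists and $|T_ix-T_kx|\le2r$. Therefore $|R(x)-R_k|\le\Lambda r$, and
\[
|v(y)-v(x)-R(x)(y-x)|\le2r+4\Lambda r\lesssim M_2^{1/2}.
\]
Squaring and integrating over $G'$ proves (b).
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADKT} Almi, S., Davoli, E., Kubin, A., Tasso, E.: On De Giorgi's conjecture of nonlocal approximations for free-discontinuity problems: the symmetric gradient case. Preprint (2024).

\bibitem{BLO} Braides, A., Lew, A.J., Ortiz, M.: Effective cohesive behavior of layers of interatomic planes. Arch. Ration. Mech. Anal. 180 (2006).

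\bibitem{BG} Brudnyi, Yu.A., Ganzburg, M.I.: On an extremal problem for polynomials in $n$ variables. Math. USSR Izv. 7 (1973).

\bibitem{BDSTV} Brusca, G.C., Donati, D., Scalabrino, S., Trifone, C., Voglino, E.: $\Gamma$-convergence of convolution-type functionals for free discontinuity problems. arXiv:2603.24192.

\bibitem{CCS} Cagnetti, F., Chambolle, A., Scardia, L.: Korn and Poincar\'e--Korn inequalities for functions with a small jump set. Math. Ann. 383 (2022).

\bibitem{CC1} Chambolle, A., Crismale, V.: A density result in $GSBD^p$ with applications to the approximation of brittle fracture energies. Arch. Ration. Mech. Anal. 232 (2019).

\bibitem{CC2} Chambolle, A., Crismale, V.: Equilibrium configurations for nonhomogeneous linearly elastic materials with surface discontinuities. Ann. Sc. Norm. Super. Pisa Cl. Sci. 24 (2023).

\bibitem{DalMaso} Dal Maso, G.: Generalised functions of bounded deformation. J. Eur. Math. Soc. 15 (2013).

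\bibitem{FoxSudakov} Fox, J., Sudakov, B.: Dependent random choice. Random Structures Algorithms 38 (2011).

\bibitem{Friedrich1} Friedrich, M.: A derivation of linearized Griffith energies from nonlinear models. Arch. Ration. Mech. Anal. 225 (2017).

\bibitem{Friedrich2} Friedrich, M.: Griffith energies as small strain limit of nonlinear models for nonsimple brittle materials. Math. Eng. 2 (2020).

\bibitem{FS} Friedrich, M., Schmidt, B.: On a discrete-to-continuum convergence result for a two dimensional brittle material in the small displacement regime. Netw. Heterog. Media 10 (2015).

\bibitem{Gobbino} Gobbino, M.: Finite difference approximation of the Mumford--Shah functional. Comm. Pure Appl. Math. 51 (1998).

\bibitem{HM} Harutyunyan, D., Mikayelyan, H.: On nonlocal geometric rigidity estimates in bounded uniform domains. arXiv:2611.08888.

\bibitem{Lipton1} Lipton, R.: Dynamic brittle fracture as a small horizon limit of peridynamics. J. Elast. 117 (2014).

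\bibitem{Lipton2} Lipton, R.: Cohesive dynamics and brittle fracture. J. Elast. 124 (2016).

\bibitem{MS} Mengesha, T., Scott, J.M.: Linearization and localization of nonconvex functionals motivated by nonlinear peridynamic models. arXiv preprint (2023).

\bibitem{Scott} Scott, J.M.: Nonlocal geometric rigidity inequalities and the justification of linearized peridynamics. arXiv:2610.28268.

\bibitem{Silling} Silling, S.A.: Reformulation of elasticity theory for discontinuities and long-range forces. J. Mech. Phys. Solids 48 (2000).

\bibitem{SillingAskari} Silling, S.A., Askari, E.: A meshfree method based on the peridynamic model of solid mechanics. Comput. Struct. 83 (2005).

\end{thebibliography}
\end{document}
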